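\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\CC}[1]{\mathbb{C}^{#1}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{mainthm}{Theorem}
\newtheorem{propos}{Proposition}[section]
\newtheorem{corol}[propos]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[propos]{Example}

\title[Continuation of mappings into hyperquadrics]
{Continuation of Mappings into Hyperquadrics via the Schwarzian Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M\subset\CC{n}$ be a real-analytic hypersurface that contains a
complex hypersurface $X$ and is Levi nondegenerate elsewhere. Kossovskiy
and Shafikov proved that a local equivalence of $M$ with a hyperquadric
continues along every path in $U\setminus X$, for some neighbourhood $U$ of
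$X$. We give a short proof. The Schwarzian derivative of the map solves a
system of linear algebraic equations whose coefficients are holomorphic
across $X$, so it extends meromorphically by Cramer's rule. The map itself
is then continued as a solution of a linear differential system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A \emph{$(k,l)$-hyperquadric} is the zero set in $\CP{n}$ of a Hermitian
form of signature $(k+1,l+1)$ on $\CC{n+1}$, where $k+l=n-1$ and
$k\ge l\ge0$. Throughout, $M$ is a connected embedded real-analytic
hypersurface in $\CC{n}$, $n\ge2$. By a \emph{quadric chart} at $p\in M$ we
mean a biholomorphic germ $F:(\CC{n},p)\to\CP{n}$ that takes $(M,p)$ into
some $(k,l)$-hyperquadric. If one exists, the point $p$ is called
\emph{spherical}, or \emph{$(k,l)$-spherical}. The Levi form at such a
point is nondegenerate, of signature $(k,l)$.

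When $M$ is everywhere Levi nondegenerate, quadric charts continue along all
paths in $M$. This is due to S.~Pinchuk \cite{Pi} for the sphere and to
C.\,D.~Hill and R.~Shafikov \cite{HS} in general. It is no longer true when
$M$ is \emph{nonminimal}, that is, contains a complex hypersurface $X$.

\begin{ex}[V.~Beloshapka and A.~Loboda, see \cite{KS}]\label{ex.log}
The hypersurface $w=\bar we^{2i|z|^2}$ in $\CC{2}$ contains $X=\{w=0\}$.
The map $F=(z,\log w)$ takes its germ at $(0,1)$ into
$\{\im w^*=|z^*|^2\}$. It continues along every path that avoids $X$, and
it branches about $X$.
\end{ex}

I.~Kossovskiy and R.~Shafikov showed that continuation around $X$ is always
possible. Our purpose is to give a simpler proof of their theorem.

\begin{mainthm}[{cf.\ \cite[Theorem 1]{KS}}]\label{t.1}
Suppose that $M$ contains a complex hypersurface $X$, that $M\setminus X$ is
Levi nondegenerate, and that $M$ has a spherical point. Then:
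\begin{enumerate}
\item[(i)] There is an open set $U\supset M\supset X$ in $\CC{n}$ such that
every quadric chart at any point $p\in M\setminus X$ continues analytically,
as a locally biholomorphic map into $\CP{n}$, along every path in
$U\setminus X$ issuing from $p$.
\item[(ii)] Each component of $M\setminus X$ is $(k,l)$-spherical at all of
its points, for a pair $(k,l)$ that may depend on the component.
\end{enumerate}
\end{mainthm}

The only earlier proof of (i) known to us is the original one. It exhausts
$U\setminus X$ by iterated Segre sets of unbounded order. It then extends
the map inductively along chains of Segre varieties by means of analytic
correspondences, and matches the resulting germs using the description of
the symmetries of a flat second order system. J.~Merker \cite{Me}, following
a suggestion of Beloshapka, gave another proof of (ii) which allows
arbitrary Levi degeneracies. It rests on explicit zero-curvature criteria
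for sphericity, one for $n=2$ and another for $n>2$.

We need none of these tools. Instead of the multiple-valued map $F$ we
extend a single-valued object, its \emph{Schwarzian derivative}. In an
affine chart of the target this is
\begin{equation}\label{e.affine}
S_F(v,v)=(dF)^{-1}d^2F(v,v)-\frac{2}{n+1}\,(d\log\det dF)(v)\,v,
\qquad v\in\CC{n}.
\end{equation}
It takes values in the finite-dimensional space $V$ of symmetric bilinear
maps $T:\CC{n}\times\CC{n}\to\CC{n}$ with $\tr T(v,\cdot)=0$ for all $v$. In
Example~\ref{ex.log} one finds $S_F(v,v)=\frac1{3w}(2v_1v_2,-v_2^2)$, which
is single-valued and has a pole on $X$. The general statement requires no
assumption on the Levi degenerate points.

\begin{mainthm}\label{t.2}
Suppose that $M$ has a spherical point. Then there exist a connected open
set $U_0\supset M$ and a meromorphic map $S:U_0\to V$ such that at every
Levi nondegenerate point $q\in M$:
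\begin{enumerate}
\item[(i)] $S$ is holomorphic;
\item[(ii)] the quadric charts are exactly the biholomorphic germs $F$ with
$S_F=S$;
\item[(iii)] a quadric chart exists.
\end{enumerate}
\end{mainthm}

The reason is that $F$ sends Segre varieties into hyperplanes. This
condition is \emph{linear} in $S_F$, and its coefficients remain holomorphic
at Levi degenerate points. Theorem~\ref{t.1} follows once the poles of $S$
are located. Theorem~\ref{t.2} also recovers the result of \cite{Me}.

Several ingredients are borrowed. The Schwarzian in several variables and
its linear differential system are classical; see M.~Yoshida \cite{Yo} and
R.~Molzon and K.~Mortensen \cite{MM}. The projective geometry of Segre
families goes back to B.~Segre, \'E.~Cartan and S.\,S.~Chern \cite{Ch}.
Computing a projective connection from foliations by linear algebra is a
standard device in web geometry; see A.~H\'enaut \cite{He} and L.~Pirio
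\cite{Pir}. The identity theorem is used to cross the degenerate locus in
\cite{Me}. For $n=2$, a meromorphic second order ODE is attached to $M$ in
\cite{KS2}, which builds on Theorem~\ref{t.1}; here the meromorphic object
comes first. Finally, condition (b) of Proposition~\ref{p.equiv} and its
role are taken from \cite[Sections 4--6]{KS}, and
Proposition~\ref{p.poles} is a variant of a step in
\cite[Proposition 2.1]{KS}. We prove everything we use, apart from textbook
facts.

Sections 2 and 3 contain background on Segre varieties and on the
Schwarzian. Theorem~\ref{t.2} is proved in Section 4 and Theorem~\ref{t.1}
in Section 5. In Section 6 we deduce the monodromy representation of
\cite{KS}.

\section{Background on Segre varieties}

We recall some standard facts, for which see \cite{BER}. Let
$\rho(Z,\bar Z)$ be a real-analytic defining function of $M$ near $o\in M$,
with $\rho(Z,\zeta)$ holomorphic. The \emph{Segre variety} of a point $W$
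near $o$ is $Q_W=\{Z:\rho(Z,\bar W)=0\}$. One has
\begin{equation}\label{e.sym}
Z\in Q_W\iff W\in Q_Z,\qquad\qquad Z\in Q_Z\iff Z\in M.
\end{equation}
Local equivalences of hypersurfaces respect Segre varieties, and the Segre
varieties of a hyperquadric are projective hyperplanes. A point $q\in M$ is
Levi nondegenerate if and only if the matrix
\begin{equation}\label{e.levi}
\begin{pmatrix}\rho&\rho_\zeta\\ \rho_Z&\rho_{Z\zeta}\end{pmatrix}
\end{equation}
is invertible at $(q,\bar q)$. In this test $\rho$ may be multiplied by any
nonvanishing holomorphic function of $(Z,\zeta)$.

Write $Z=(z,w)$ and $\zeta=(a,b)$ in $\CC{n-1}\times\CC{}$, numbering the
coordinates so that $\rho_w$, and hence $\rho_b$, is nonzero at
$(o,\bar o)$. By the implicit function theorem, $\rho$ is a nonvanishing
multiple of $\theta(Z,a)-b$, where $\theta$ is holomorphic and
$\theta_w\ne0$. We call a ball $B$ centred at $o$ \emph{standard} if all of
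this holds for $Z\in B$, $\bar\zeta\in B$. We then put
$$
A=\{\bar z:(z,w)\in B\},\qquad
\theta^a=\theta(\cdot,a)\in\mathcal O(B)\quad(a\in A).
$$
Thus the Segre varieties are level sets of the functions $\theta^a$.

For the function $\theta-b$, the determinant of \eqref{e.levi} is
$\pm\det(\theta_Z,\theta_{Za_1},\dots,\theta_{Za_{n-1}})$. Hence, if
$q=(z_q,w_q)\in M\cap B$ is Levi nondegenerate, then the map
\begin{equation}\label{e.gauss}
A\longrightarrow(\CP{n-1})^*,\qquad a\longmapsto\ker d\theta^a(q)
\end{equation}
is locally biholomorphic at $a=\bar z_q$.

\section{The Schwarzian derivative}

Let $F$ be a holomorphic germ from $\CC{n}$ to $\CP{n}$ and let $f$ be a
lift of $F$ to $\CC{n+1}\setminus\{0\}$. Write
$f_i=\partial_if=\partial f/\partial Z_i$ and form the square matrix
$\Phi=(f,f_1,\dots,f_n)$. The germ $F$ is biholomorphic exactly when
$\det\Phi\ne0$, which we now assume. Multiplying $f$ by a function $u$
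multiplies $\det\Phi$ by $u^{n+1}$. So we may require $\det\Phi=1$, and this
fixes $f$ up to a constant factor. Expand
\begin{equation}\label{e.pde}
f_{ij}=S^0_{ij}\,f+\sum_{m=1}^nS^m_{ij}\,f_m ,
\end{equation}
and let $S_F$ be the symmetric bilinear map with components $S^m_{ij}$,
$1\le i,j,m\le n$. Differentiating $\det\Phi=1$ gives $\sum_mS^m_{mj}=0$, so
$S_F$ has values in $V$. In an affine chart
$f=(\det dF)^{-1/(n+1)}(1,F)$, which gives formula \eqref{e.affine}.

\begin{propos}\label{p.cont}
Let $F,G$ be biholomorphic germs at $p$ with values in $\CP{n}$.
\begin{enumerate}
\item[(i)] If $S_F=S_G$, then $G=\tau\circ F$ for some
$\tau\in\Aut(\CP{n})$.
\item[(ii)] Suppose that $S_F$ extends to a holomorphic map $S:\Omega\to V$
on a domain $\Omega\ni p$. Then $F$ continues along every path in $\Omega$
issuing from $p$ as a locally biholomorphic map with Schwarzian $S$.
\end{enumerate}
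\end{propos}

\begin{proof}
Given $i,j$, fix $m\ne i$ and compare the coefficients of $f_m$ in
$\partial_mf_{ij}=\partial_if_{mj}$. By \eqref{e.pde},
$$
S^0_{ij}=\partial_iS^m_{mj}-\partial_mS^m_{ij}
+\sum_{s=1}^n\bigl(S^s_{mj}S^m_{si}-S^s_{ij}S^m_{sm}\bigr).
$$
Therefore $d\Phi=\Phi\,\omega$, where $\omega$ is a matrix of $1$-forms whose
coefficients are universal polynomials in $S_F$ and its first derivatives.

In (i) the two germs have the same $\omega$, so $\Phi_G\Phi_F^{-1}$ is
constant.

In (ii) the form $\omega$ extends holomorphically to $\Omega$. The relation
$d\omega+\omega\wedge\omega=0$ holds near $p$, where
$\omega=\Phi^{-1}d\Phi$, and hence on all of $\Omega$. So
$d\Phi=\Phi\,\omega$ is a completely integrable linear system on $\Omega$,
and its solution $\Phi$ continues along every path. The identities
$\Phi=(f,f_1,\dots,f_n)$, $\det\Phi=1$ and \eqref{e.pde} persist under
continuation.
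\end{proof}

\begin{propos}\label{p.flat}
Let $F$ be locally biholomorphic near a connected complex hypersurface
$Y=\{h=\mathrm{const}\}$, $dh\ne0$. Then $F(Y)$ lies in a projective
hyperplane if and only if
$$
dh\bigl(S_F(v,v)\bigr)=d^2h(v,v)
\quad\text{for all vectors $v$ tangent to $Y$.}
$$
\end{propos}

\begin{proof}
The question is local. Parametrize $Y$ by $Z=Z(t)$, $t\in\CC{n-1}$, and put
$\varphi(t)=f(Z(t))$. The vector $\varphi$ and its first derivatives form a
basis of the $n$-dimensional space $\Pi(t)=\CC{}f+df(TY)$. The set $F(Y)$
lies in a hyperplane exactly when $\Pi(t)$ is constant, that is, when all
second derivatives of $\varphi$ lie in $\Pi(t)$. By polarization it suffices
to test $\varphi''$, where the prime denotes differentiation in an arbitrary
constant direction. With $v=Z'$, equation \eqref{e.pde} gives
$$
\varphi''\equiv df\bigl(S_F(v,v)+Z''\bigr)\pmod{f}.
$$
So $\varphi''\in\Pi(t)$ if and only if $dh(S_F(v,v))+dh(Z'')=0$. Finally,
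differentiating $h(Z(t))=\mathrm{const}$ twice gives
$dh(Z'')=-d^2h(v,v)$.
\end{proof}

\section{Meromorphic extension of the Schwarzian}

Fix a standard ball $B$. For $Z\in B$ consider the following system of
linear equations for an unknown $T\in V$, with all derivatives taken at $Z$:
\begin{equation}\label{e.sys}
d\theta^a\bigl(T(v,v)\bigr)=d^2\theta^a(v,v),
\qquad a\in A,\quad v\in\ker d\theta^a .
\end{equation}
Writing $v=(\xi,-\theta_z\cdot\xi/\theta_w)$, we index the equations by
$(a,\xi)\in A\times\CC{n-1}$. Their coefficients and right-hand sides are
then holomorphic in $(Z,a)$ on \emph{all} of $B\times A$. Let $N=\dim V$.

\begin{propos}\label{p.rank}
If $q\in M\cap B$ is Levi nondegenerate, then some $N$ of the equations
\eqref{e.sys} have nonzero determinant at $Z=q$. In particular,
\eqref{e.sys} has at most one solution for each $Z$ near $q$.
\end{propos}

\begin{proof}
Let $T$ solve the homogeneous system at $q$. We must show that $T=0$. By
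\eqref{e.gauss}, there is a nonempty open set $\mathcal L$ of linear
hyperplanes in $\CC{n}$ such that $v\in L\in\mathcal L$ implies
$T(v,v)\in L$. The vectors $v\ne0$ that lie in a member of $\mathcal L$ form
a nonempty open set. For such $v$, the members of $\mathcal L$ through $v$
form an open subset of the set of all hyperplanes through $v$, so their
intersection is $\CC{}v$. Hence $v_1T^m(v,v)=v_mT^1(v,v)$ for all $m$, first
on an open set and then identically. It follows that $v_1$ divides
$T^1(v,v)$, and that $T(v,v)=\lambda(v)v$ with $\lambda$ linear. Then
$0=2\tr T(v,\cdot)=(n+1)\lambda(v)$, so $T=0$.
\end{proof}

\begin{propos}\label{p.equiv}
Let $q\in M\cap B$ be Levi nondegenerate. For a biholomorphic germ
$F:(\CC{n},q)\to\CP{n}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is a quadric chart;
\item[(b)] for all $W$ near $q$, $F$ maps the part of $Q_W$ near $q$ into a
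hyperplane;
\item[(c)] $S_F(Z)$ solves \eqref{e.sys} for all $Z$ near $q$.
\end{enumerate}
\end{propos}

\begin{proof}
The invariance of Segre varieties gives (a)$\Rightarrow$(b). By
Proposition~\ref{p.flat}, condition (b) says that $S_F(Z)$ satisfies
\eqref{e.sys} for $(Z,a)$ near $(q,\bar z_q)$. By the identity theorem in
$a$, this is equivalent to (c).

It remains to prove (b)$\Rightarrow$(a). By (c) and
Propositions~\ref{p.rank} and~\ref{p.cont}(i), any two germs with property
(b) differ by an element of $\Aut(\CP{n})$. This statement, like (a) and
(b), does not involve coordinates. So we may use $F$, read in a suitable
affine chart, as the coordinate system, and assume that
$$
q=0,\qquad Q_0=\{w=0\},\qquad F(Z)=[\hat Z],\quad\text{where }\hat Z=(1,Z).
$$
Solve $\rho(Z,\zeta)=0$ for $w$. By (b) the solution is affine in $z$, say
$w=\alpha(\zeta)+\beta(\zeta)\cdot z$. Thus $\rho(Z,\bar W)$ is a
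nonvanishing multiple of $\langle\hat Z,g(W)\rangle$, where
$\langle\cdot,\cdot\rangle$ is the standard Hermitian product on $\CC{n+1}$
and $g(W)=\bigl(\overline{\alpha(\bar W)},\overline{\beta(\bar W)},-1\bigr)$
is holomorphic. For this defining function, the matrix \eqref{e.levi} at the
origin is the complex conjugate of $(g,\partial_1g,\dots,\partial_ng)$. So
the germ $G=[g]$ is biholomorphic. By \eqref{e.sym}, $G$ maps $Q_Z$ into the
hyperplane $\hat Z^\perp$, so $G$ also has property (b). Hence
$G(W)=[C\hat W]$ for an invertible matrix $C$.

Applying \eqref{e.sym} once more, we get
$$
\langle\hat Z,C\hat W\rangle=0\iff Z\in Q_W\iff W\in Q_Z
\iff\langle\hat Z,C^*\hat W\rangle=0 .
$$
So $C\hat W$ and $C^*\hat W$ are proportional for all $W$ near $0$. The
eigenvectors of $C^{-1}C^*$ therefore fill an open set, and $C^*=\mu^2C$ for
a scalar $\mu$, necessarily with $|\mu|=1$. Then $\mu C$ is Hermitian and
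invertible, and by \eqref{e.sym} the germ of $M$ is given by
$\langle\hat Z,\mu C\hat Z\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.2}]
\textbf{Step 1.} We first construct $S$ on a standard ball $B$ that contains
a spherical point $p$. Let $F$ be a quadric chart at $p$. By
Proposition~\ref{p.equiv}, $S_F$ solves \eqref{e.sys} near $p$.

Let $q\in M\cap B$ be any Levi nondegenerate point. By
Proposition~\ref{p.rank}, some $N$ of the equations \eqref{e.sys} have a
determinant $\delta\in\mathcal O(B)$ with $\delta(q)\ne0$. Cramer's rule
gives a solution $S$ of these $N$ equations which is meromorphic on $B$ and
holomorphic at $q$. Since $\delta\not\equiv0$, we have $S=S_F$ near $p$. By
the identity theorem, $S$ depends neither on $q$ nor on the chosen
equations, and it satisfies every equation of \eqref{e.sys} on $B$. This
proves (i) in $B$.

Near $q$ the system has no solution other than $S$, so (ii) follows from
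Proposition~\ref{p.equiv}. The complement in $B$ of the polar set of $S$ is
connected and contains $p$ and $q$. By Proposition~\ref{p.cont}(ii), $F$
continues to a biholomorphic germ at $q$ with Schwarzian $S$. This proves
(iii) in $B$.

\textbf{Step 2.} We now pass to all of $M$. For each $o\in M$ choose a
standard ball $B_o$ centred at $o$, of radius $r_o$. Since $M$ is connected,
real-analytic and somewhere Levi nondegenerate, its Levi nondegenerate
points are dense. Let $K$ be the closure in $M$ of the set of spherical
points. If $o\in K$, then $M\cap B_o\subset K$ by Step 1. So $K$ is open,
closed and nonempty, whence $K=M$. Thus Step 1 provides a map $S_o$ on every
$B_o$.

Let $U_0$ be the union of the balls with centres $o\in M$ and radii $r_o/2$.
Suppose that two of them meet, with $r_{o'}\le r_o$. Then the convex open set
$B_o\cap B_{o'}$ contains $o'$, and hence contains a spherical point. Near
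that point $S_o$ and $S_{o'}$ equal the Schwarzian of the same quadric
chart, so they agree on $B_o\cap B_{o'}$. The maps $S_o$ therefore define
the required map $S$ on $U_0$.
\end{proof}

\section{Continuation along arbitrary paths}

It remains to show that, near $M$, the poles of $S$ lie on $X$.

\begin{propos}\label{p.poles}
Let $X\subset M$ be a complex hypersurface and let $o\in X$. Let $P$ be the
zero set of a holomorphic function near $o$ that does not vanish
identically. If $P\cap M\subset X$, then $P\subset X$ near $o$.
\end{propos}

\begin{proof}
Choose holomorphic coordinates with $o=0$, $X=\{w=0\}$ and
$T_0M=\{\im w=0\}$. Then $M$ is the zero set of a real function
$r=\im w-\psi(z,\bar z,\re w)$, and $\psi(z,\bar z,0)=0$ because
$X\subset M$. Write $P=\{w^mh=0\}$, where $m\ge0$ and $h(z,0)\not\equiv0$.
We must show that $h(0)\ne0$.

Suppose that $h(0)=0$. Restrict $z$ to a complex line through $0$ on which
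$h(z,0)\not\equiv0$. Puiseux's theorem gives an integer $s\ge1$ and a
holomorphic germ $z(t)$, $z(0)=0$, with $h(z(t),t^s)\equiv0$. As $t$ runs
over a small circle $|t|=\varepsilon$, the point $(z(t),t^s)$ stays in
$P\setminus X$. At this point $r=\pm\varepsilon^s$ when
$t^s=\pm i\varepsilon^s$. So $r$ vanishes somewhere on $P\setminus X$,
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.1}]
Take $U_0$ and $S$ from Theorem~\ref{t.2}. The polar set $P$ of $S$ is a
closed complex-analytic hypersurface in $U_0$, possibly empty, and
$P\cap M\subset X$. Every point of $M$ has a neighbourhood in $U_0$ that
misses $P\setminus X$. For points of $M\setminus X$ this holds because $P$
is closed, and for points of $X$ it is Proposition~\ref{p.poles}. Let $U$ be
the union of these neighbourhoods, so that
$U\setminus X\subset U_0\setminus P$. Every quadric chart has Schwarzian
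$S$. Hence (i) follows from Proposition~\ref{p.cont}(ii) with
$\Omega=U_0\setminus P$.

By Theorem~\ref{t.2}(iii), every point of $M\setminus X$ is spherical. The
signature of the Levi form is constant on each component of $M\setminus X$,
which gives (ii).
\end{proof}

The signature can indeed change across $X$. The following is a variant of
\cite[Example 6.2]{KS}.

\begin{ex}
Let $M\subset\CC{3}$ be parametrized near the origin by
$$
w=t\exp\bigl(i|z_1|^2+it|z_2|^2\bigr),\qquad z\in\CC{2},\ t\in\mathbb R.
$$
The value $t=0$ gives $X=\{w=0\}$. The map
$(z_1,\,z_2\sqrt{\pm w},\,\log(\pm w))$, with principal branches, takes the
half $\{\pm t>0\}$ of $M$ into $\{\im w^*=|z_1^*|^2\pm|z_2^*|^2\}$. So one
half is $(2,0)$-spherical and the other is $(1,1)$-spherical.
\end{ex}

\section{Application: the monodromy representation}

Since $S$ is single-valued, we also obtain \cite[Theorem 2]{KS}.

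\begin{corol}
In the setting of Theorem~\ref{t.1}, let $F$ be a quadric chart at $p$.
There is a homomorphism $\phi:\pi_1(U\setminus X,p)\to\Aut(\CP{n})$ such
that the continuation of $F$ along a loop $\gamma$ is $\phi(\gamma)\circ F$.
If $p$ lies in a small coordinate polydisc $D\subset U$ centred at $o\in X$,
with $X\cap D=\{w=0\}$, then the image of $\pi_1(D\setminus X,p)$ is cyclic,
and its conjugacy class is a biholomorphic invariant of the germ $(M,o)$.
\end{corol}

\begin{proof}
The continuation of $F$ along $\gamma$ has Schwarzian $S$. By
Proposition~\ref{p.cont}(i) it equals $\phi(\gamma)\circ F$ for a unique
$\phi(\gamma)\in\Aut(\CP{n})$. Continuation commutes with automorphisms of
the target, so $\phi$ is a homomorphism.

Any other quadric chart at a point of $D$, continued to $p$ within
$D\setminus X$, has the form $\tau\circ F$ with $\tau\in\Aut(\CP{n})$. This
replaces $\phi$ by $\tau\phi\tau^{-1}$. The group
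$\pi_1(D\setminus X)\cong\mathbb Z$ is generated by a loop that winds once
about $X$ and can be taken arbitrarily close to $o$. A biholomorphism of
germs preserves $X$, which is the set of Levi degenerate points. So it
carries such loops to such loops, and it carries quadric charts to quadric
charts. Hence it preserves the conjugacy class.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BER} M.\,S.~Baouendi, P.~Ebenfelt and L.\,P.~Rothschild,
\emph{Real Submanifolds in Complex Space and Their Mappings},
Princeton University Press, 1999.

\bibitem{Ch} S.\,S.~Chern,
\emph{On the projective structure of a real hypersurface in $\CC{n+1}$},
Math. Scand. \textbf{36} (1975), 74--82.

\bibitem{He} A.~H\'enaut,
\emph{Sur la lin\'earisation des tissus de $\CC{2}$},
Topology \textbf{32} (1993), 531--542.

\bibitem{HS} C.\,D.~Hill and R.~Shafikov,
\emph{Holomorphic correspondences between CR manifolds},
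Indiana Univ. Math. J. \textbf{54} (2005), 417--441.

\bibitem{KS} I.~Kossovskiy and R.~Shafikov,
\emph{Analytic continuation of holomorphic mappings from nonminimal
hypersurfaces}, Indiana Univ. Math. J. \textbf{62} (2013), no.~6;
arXiv:1203.3829.

\bibitem{KS2} I.~Kossovskiy and R.~Shafikov,
\emph{Analytic differential equations and spherical real hypersurfaces},
J. Differential Geom. \textbf{102} (2016), 67--126; arXiv:1401.4724.

\bibitem{Me} J.~Merker,
\emph{On transfer of biholomorphisms across nonminimal loci},
arXiv:1311.5195.

\bibitem{MM} R.~Molzon and K.\,P.~Mortensen,
\emph{The Schwarzian derivative for maps between manifolds with complex
projective connections}, Trans. Amer. Math. Soc. \textbf{348} (1996),
3015--3036.

\bibitem{Pi} S.~Pinchuk,
\emph{On the analytic continuation of holomorphic mappings},
Mat. Sb. \textbf{98(140)} (1975), 416--435.

\bibitem{Pir} L.~Pirio,
\emph{Sur la lin\'earisation des tissus}, arXiv:0811.1810.

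\bibitem{Yo} M.~Yoshida,
\emph{Canonical forms of some systems of linear partial differential
equations}, Proc. Japan Acad. \textbf{52} (1976), 473--476.

\end{thebibliography}

\end{document}
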